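\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\title{Unbounded Cohomologically Cofinite Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{setup}[equation]{Setup}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\rmitem}[1]{\item[\textup{(#1)}]}
\renewcommand{\a}{\mathfrak{a}}
\renewcommand{\b}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
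\newcommand{\D}{\mathsf{D}}
\newcommand{\Df}{\mathsf{D}_{\mathrm{f}}}
\newcommand{\Dfb}{\mathsf{D}_{\mathrm{f}}(A)^{\mathrm{b}}}
\newcommand{\Dtor}{\mathsf{D}(A)_{\a\textup{-tor}}}
\newcommand{\RG}{\mathrm{R}\Gamma_{\a}}
\newcommand{\LL}{\mathrm{L}\Lambda_{\a}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\RHom}{\opn{RHom}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\Supp}{\opn{Supp}}
\newcommand{\supp}{\opn{supp}}
\newcommand{\cosupp}{\opn{cosupp}}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\thk}[1]{\langle #1 \rangle}

\begin{document}

\begin{abstract}
Let $A$ be a commutative noetherian ring, complete with respect to an ideal
$\a$. Porta, Shaul and Yekutieli proved that a bounded $\a$-torsion complex
$M$ is cohomologically cofinite if and only if all the modules
$\Ext^i_A(A/\a, M)$ are finitely generated. We remove the boundedness
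hypothesis. We obtain: (1) a condition on $(A, \a)$ that makes the Ext
criterion sufficient for all unbounded complexes, and that is the exact such
condition when $A$ has a dualizing complex; (2) the exact condition for the
criterion to be necessary; (3) a description of membership in thick
subcategories by finiteness of Tor modules; and (4) a characterization of
complete intersections by finite length modules, which answers a question of
Briggs, Grifo and Pollitz.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $A$ be a commutative noetherian ring that is $\a$-adically complete for a
proper ideal $\a$, and put $A_0 := A / \a$. We write $\D(A)$ for the unbounded
derived category of $A$-modules, and $\Df(A)$ for the subcategory of complexes
whose cohomology modules are all finitely generated. The objects of $\Df(A)$
with bounded cohomology form the subcategory $\Dfb$.

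The $\a$-torsion and $\a$-adic completion functors have derived functors $\RG$
and $\LL$ on $\D(A)$. A complex $M$ is {\em cohomologically torsion} if
$\RG(M) \to M$ is an isomorphism, which amounts to all $\Ho^i(M)$ being
$\a$-torsion modules. Such complexes form the category $\Dtor$. The complex
$M$ is {\em cohomologically complete} if $M \to \LL(M)$ is an isomorphism. It
is {\em cohomologically cofinite} if $M \cong \RG(L)$ for some
$L \in \Df(A)$. The last notion goes back to \cite{Ha} and
\cite[Section 2.5]{AJL2}, and it involves no boundedness; see
\cite[Remark 3.5]{PSY2}.

The main theorem of Porta, Shaul and Yekutieli \cite[Theorem 0.4]{PSY2}
compares two conditions on $M \in \Dtor$:
\begin{enumerate}
\rmitem{Cof} $M$ is cohomologically cofinite.
\rmitem{Ext} $\Ext^i_A(A_0, M)$ is finitely generated for all $i \in \Z$.
\end{enumerate}
It asserts that they are equivalent when $M$ has bounded cohomology. This
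hypothesis cannot simply be deleted: both implications fail over a ring of
length $3$ (Example \ref{exa:small}). Our aim is to find the pairs $(A, \a)$
for which each implication holds on all of $\Dtor$.

Two notions enter the answer. For $N \in \D(A)$ let $\thk{N}$ be the smallest
thick subcategory containing $N$. Following Dwyer, Greenlees and Iyengar
\cite{DGI}, we say that $N \in \Dfb$ is {\em virtually small at} a prime
$\p \in \Supp(N)$ if the subcategory $\thk{N_\p} \subset \D(A_\p)$ contains a
nonzero perfect complex. The {\em cosupport} of $A$, in the sense of Benson,
Iyengar and Krause \cite{BIK}, is
\[ \cosupp(A) := \{ \p \in \opn{Spec} A \mid
\RHom_A(\kappa(\p), A) \neq 0 \} , \]
where $\kappa(\p)$ is the residue field at $\p$. It is a subset of
$\opn{V}(\a)$. For a complete local ring it consists of the maximal ideal
alone, whereas for a finitely generated algebra over a field it is the whole
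spectrum \cite{Na}.

\begin{thm} \label{thm:A}
Let $A$ be a commutative noetherian ring, $\a$-adically complete for a proper
ideal $\a$.
\begin{enumerate}
\item If $A_0$ is virtually small at every prime in $\cosupp(A)$, then
\textup{(Ext)} implies \textup{(Cof)} for every $M \in \Dtor$.
\item If $A$ has a dualizing complex, then the converse of \textup{(1)} holds.
\item \textup{(Cof)} implies \textup{(Ext)} for every $M \in \Dtor$ if and only
if $A_0$ has finite projective dimension over $A$.
\item \textup{(Cof)} and \textup{(Ext)} are equivalent for every $M \in \Dtor$
with bounded below cohomology.
\end{enumerate}
\end{thm}

Items (1) and (2), which are the substance of the theorem, are proved in
Theorem \ref{thm:main}, with $A_0$ replaced by any $N \in \Dfb$ of the same
support. Items (3) and (4) are Propositions \ref{prop:perf} and
\ref{prop:below}. Item (4) contains \cite[Theorem 0.4]{PSY2}.

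Several consequences are worth noting. The statement of
\cite[Theorem 0.4]{PSY2} is true for all unbounded complexes precisely when
$A_0$ has finite projective dimension. The implication
(Ext) $\Rightarrow$ (Cof) holds much more widely: for every ideal in a locally
complete intersection ring, and in every ring once $\a$ is replaced by a high
power (Corollary \ref{cor:cases}). Over a complete local ring it holds if and
only if $A_0$ is virtually small at the maximal ideal. The cosupport cannot be
left out of the statement: in Example \ref{exa:dvr} the implication fails for a
local ring and holds for its completion.

The complexes needed for item (2) come from a construction that also gives our
second theorem.

\begin{thm} \label{thm:B}
Let $A$ be a commutative noetherian ring, and $N, N' \in \Dfb$. Then
$N' \in \thk{N}$ if and only if every $M \in \D(A)$ with
$N \Lot_A M \in \Df(A)$ also satisfies $N' \Lot_A M \in \Df(A)$.
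\end{thm}

See Theorem \ref{thm:thick}. It settles, for all noetherian rings, the
unbounded case of the Tor criterion for cofiniteness (Corollary \ref{cor:tor}).

Let us say that $N \in \Dfb$, with $\Supp(N) = \opn{V}(\a)$, {\em detects
$\a$-adic cofiniteness} if every $M \in \Dtor$ with
$\RHom_A(N, M) \in \Df(A)$ is cohomologically cofinite. The third theorem
identifies the complete local rings over which every $N$ does so.

\begin{thm} \label{thm:C}
For a complete noetherian local ring $(A, \m)$ the following are
equivalent\textup{:}
\begin{enumerate}
\rmitem{i} $A$ is a complete intersection.
\rmitem{ii} For every proper ideal $\a$, every $N \in \Dfb$ with support
$\opn{V}(\a)$ detects $\a$-adic cofiniteness.
\rmitem{iii} Every nonzero module of finite length detects $\m$-adic
cofiniteness.
\end{enumerate}
\end{thm}

The proof is in Section \ref{sec:ci}. It requires showing that a local ring
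which is not a complete intersection has a finite length {\em module} that is
not virtually small (Theorem \ref{thm:ci}). Pollitz \cite{Pol} had produced a
{\em complex} with this property. Briggs, Grifo and Pollitz \cite{BGP} asked
for a module, and found one for a class of rings containing the equipresented
rings.

The criterion (Ext) is due to Hartshorne \cite[Theorem 5.1]{Ha}, for regular
rings of finite Krull dimension. After \cite{PSY2}, Sather-Wagstaff and
Wicklein \cite[Theorem 1.3]{SW} gave its Tor and Koszul forms for bounded
complexes, over rings that need not be complete; see also \cite{DFT}. Kawasaki
\cite{Ka} announced it for bounded below complexes over quotients of finite
dimensional Gorenstein rings. Yang and Shen \cite{YS} studied unbounded
complexes satisfying (Ext), for certain ideals of finite projective dimension.
Section \ref{sec:nak} uses standard methods and stays close to these papers.
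To our knowledge Theorem \ref{thm:A}(1,2) and Theorems \ref{thm:B},
\ref{thm:C} and \ref{thm:ci} are new. We do not know whether the dualizing
complex in Theorem \ref{thm:A}(2) can be dispensed with. It exists whenever $A$
is complete local, or is an adic completion of a finitely generated algebra
over a field or over $\Z$.

\section{Nakayama for Unbounded Complexes} \label{sec:nak}

\begin{setup} \label{set:1}
$A$ is a commutative noetherian ring, $\a$-adically complete for a proper ideal
$\a$, and $A_0 := A / \a$.
\end{setup}

This setup is in force throughout the section. For an ideal $\b$ we denote by
$K(\b)$ the Koszul complex on a finite generating sequence of $\b$, placed in
degrees $\leq 0$, and we put $K := K(\a)$. The dual $\Hom_A(K(\b), A)$ is a
shift of $K(\b)$, and elements of $\b$ act null-homotopically on $K(\b)$. For
an element $f$ and a complex $C$ there are injections
\begin{equation} \label{eqn:inj}
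\Ho^i(C) / f \Ho^i(C) \hookrightarrow \Ho^i(K(f) \ot_A C) .
\end{equation}
We shall use the following two facts.

\begin{enumerate}
\rmitem{F1} (\cite{AJL1}, \cite{PSY1}.) Let $\check{C}$ be the augmented
\v{C}ech complex on generators of $\a$. Then
$\RG(M) \cong \check{C} \ot_A M$ and $\LL(M) \cong \RHom_A(\check{C}, M)$.
These functors have finite cohomological dimension, and they give quasi-inverse
equivalences between cohomologically complete and cohomologically torsion
complexes. For $Z \in \Dtor$, the functors $Z \Lot_A -$ and $\RHom_A(Z, -)$
send the morphisms $\RG(M) \to M \to \LL(M)$ to isomorphisms.

\rmitem{F2} (Hopkins and Neeman, \cite{Ne}.) If $P$ and $P'$ are perfect
complexes over a commutative noetherian ring, and $\Supp(P') \subset \Supp(P)$,
then $P' \in \thk{P}$.
\end{enumerate}

By (F2) the category $\thk{K(\b)}$ depends only on $\opn{V}(\b)$. We also need
completeness with respect to a multiplicative set, as in \cite{Pos}.

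\begin{dfn}
Let $B$ be a commutative noetherian ring, and $S \subset B$ a countable
multiplicatively closed set. A complex of $B$-modules $C$ is
{\em $S$-complete} if $\RHom_B(S^{-1} B, C) = 0$.
\end{dfn}

Choose $s_0, s_1, \ldots \in S$ such that every element of $S$ divides one of
the products $t_n := s_0 \cdots s_{n-1}$. Then $S^{-1} B$ is the direct limit
of $B \xrightarrow{s_0} B \xrightarrow{s_1} \cdots$, so it has projective
dimension $\leq 1$. A module $U$ is $S$-complete if and only if $\lim$ and
$\lim^1$ vanish on the tower
\begin{equation} \label{eqn:tower}
U \xleftarrow{s_0} U \xleftarrow{s_1} U \xleftarrow{s_2} \cdots .
\end{equation}
In particular, for a module over a quotient ring of $B$ it does not matter
which of the two rings is used.

\begin{lem} \label{lem:S}
Let $B$ and $S$ be as above.
\begin{enumerate}
\item A complex is $S$-complete if and only if all its cohomology modules are.
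\item Cokernels of homomorphisms between $S$-complete modules are $S$-complete.
Hence if $B$ is $S$-complete, so is every finitely generated module.
\item Suppose $B$ is $S$-complete, and some $t \in S$ lies in the Jacobson
radical of $B$. If $U$ is an $S$-complete module, and $U / s U$ is finitely
generated for all $s \in S$, then $U$ is finitely generated.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $S^{-1} B$ has projective dimension $\leq 1$, there are exact
sequences
\[ 0 \to \Ext^1_B(S^{-1} B, \Ho^{i-1}(C)) \to \Ext^i_B(S^{-1} B, C) \to
\Hom_B(S^{-1} B, \Ho^i(C)) \to 0 . \]

\noindent
(2) Apply (1) to the cone of the homomorphism.

\noindent
(3) Choose $\phi : B^r \to U$ that is surjective modulo $t$, and let
$V := \opn{Coker}(\phi)$. Then $V$ is $S$-complete and $t V = V$. For $s \in S$
the module $V / s V$ is finitely generated, so it is zero by the usual Nakayama
Lemma. Thus the tower (\ref{eqn:tower}) for $V$ consists of surjections. Its
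limit is zero and maps onto $V$, so $V = 0$.
\end{proof}

By the formula for $\LL$ in (F1), a complex is cohomologically complete if and
only if it is $\{ 1, a, a^2, \ldots \}$-complete for every $a \in \a$. The ring
$A$ itself is cohomologically complete.

\begin{thm} \label{thm:nak}
Let $L \in \D(A)$ be cohomologically complete, and let $i \in \Z$. If
$\Ho^i(K \ot_A L)$ is finitely generated, then so is $\Ho^i(L)$.
\end{thm}

\begin{proof}
Let $a_1, \ldots, a_n$ be the chosen generators of $\a$. Put $L_0 := L$ and
$L_j := K(a_j) \ot_A L_{j-1}$, so that $L_n \cong K \ot_A L$. All the $L_j$ are
cohomologically complete. Suppose $\Ho^i(L_j)$ is finitely generated, and let
$U := \Ho^i(L_{j-1})$. By (\ref{eqn:inj}) the module $U / a_j U$ is finitely
generated, and hence so is every $U / a_j^m U$. The element $a_j$ lies in the
Jacobson radical of $A$. Lemma \ref{lem:S}, applied to the powers of $a_j$,
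shows that $U$ is finitely generated. Descending induction on $j$ finishes the
proof.
\end{proof}

\begin{rem}
If $L$ has no cohomology above degree $i$, then
$\Ho^i(K \ot_A L) \cong \Ho^i(A_0 \Lot_A L)$, and we recover the
Cohomologically Complete Nakayama Theorem \cite[Theorem 0.2]{PSY2}. That
theorem was extended to weakly proregular ideals in \cite{Ye}, and the
principal case goes back to \cite{KS}. The argument above is a standard one in
the theory of derived complete modules.
\end{rem}

\begin{cor} \label{cor:kos}
For $M \in \Dtor$ the following are equivalent\textup{:}
\begin{enumerate}
\rmitem{i} $M$ is cohomologically cofinite.
\rmitem{ii} $P \Lot_A M$ and $\RHom_A(P, M)$ are in $\Df(A)$ for every perfect
$P \in \Dtor$.
\rmitem{iii} $K \ot_A M \in \Df(A)$, or equivalently
$\RHom_A(K, M) \in \Df(A)$.
\rmitem{iv} $\LL(M) \in \Df(A)$.
\end{enumerate}
\end{cor}

\begin{proof}
If $M \cong \RG(L)$ with $L \in \Df(A)$, then by (F1) we may replace $M$ with
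$L$ in (ii). So (i) implies (ii), which clearly implies (iii). Since
$K \ot_A M \cong K \ot_A \LL(M)$, Theorem \ref{thm:nak} shows that (iii)
implies (iv). Lastly (iv) implies (i), because $M \cong \RG(\LL(M))$.
\end{proof}

\begin{prop} \label{prop:below}
Let $M \in \Dtor$ have bounded below cohomology. Then $M$ is cohomologically
cofinite if and only if $\RHom_A(A_0, M) \in \Df(A)$.
\end{prop}

\begin{proof}
If $M$ is cohomologically cofinite, then $L := \LL(M)$ is in $\Df(A)$ and has
bounded below cohomology. Hence
$\RHom_A(A_0, M) \cong \RHom_A(A_0, L) \in \Df(A)$.

Conversely, assume $C := \RHom_A(A_0, M)$ is in $\Df(A_0)$. Its cohomology is
bounded below, so $\RHom_A(U, M) \cong \RHom_{A_0}(U, C) \in \Df(A)$ for every
finitely generated $A_0$-module $U$. The complex $K$ is built from finitely
many shifts of such modules, namely its cohomology modules. Thus
$\RHom_A(K, M) \in \Df(A)$, and Corollary \ref{cor:kos} applies.
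\end{proof}

\begin{prop} \label{prop:perf}
Let $N \in \Dfb$ have support in $\opn{V}(\a)$. The following are
equivalent\textup{:}
\begin{enumerate}
\rmitem{i} $N$ is perfect.
\rmitem{ii} $\RHom_A(N, M) \in \Df(A)$ for every cohomologically cofinite $M$.
\rmitem{iii} $N \Lot_A M \in \Df(A)$ for every cohomologically cofinite $M$.
\end{enumerate}
\end{prop}

\begin{proof}
By Corollary \ref{cor:kos}, (i) implies (ii) and (iii). Suppose $N$ is not
perfect. Then $N_\m$ is not perfect for some maximal ideal $\m$, by
\cite[Lemma 4.5]{BM} applied to a high syzygy of $N$. Necessarily
$\m \supset \a$. Put $k := A / \m$. The modules $\Ext^i_A(N, k)$ and
$\opn{Tor}^A_i(N, k)$ are nonzero for infinitely many $i$. The complex
$M := \bigoplus_{i \in \Z} k[i] = \prod_{i \in \Z} k[i]$ lies in both $\Dtor$
and $\Df(A)$, so it is cohomologically cofinite. But neither
$\Ext^0_A(N, M) \cong \prod_i \Ext^i_A(N, k)$ nor
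$\Ho^0(N \Lot_A M) \cong \bigoplus_i \opn{Tor}^A_i(N, k)$ is finitely
generated.
\end{proof}

\section{Finiteness of Tor and Thick Subcategories} \label{sec:thick}

Until Corollary \ref{cor:tor} we only assume:

\begin{setup} \label{set:2}
$A$ is a commutative noetherian ring, and $N, N'$ are bounded complexes of
finitely generated $A$-modules.
\end{setup}

Every object of $\Dfb$ is isomorphic to such a complex. In this section the
distinction between $\ot_A$ and $\Lot_A$ is essential. Let $X$ be a complex of
free modules, not necessarily K-flat. The functor $- \ot_A X$ sends
{\em bounded} acyclic complexes to acyclic complexes. So it induces a
triangulated functor on the bounded derived category, whose kernel is thick.
Therefore, for a bounded complex $Z$,
\begin{equation} \label{eqn:kill}
N \ot_A X \text{ is acyclic and } Z \in \thk{N} \quad \Longrightarrow \quad
Z \ot_A X \text{ is acyclic.}
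\end{equation}

\begin{lem} \label{lem:X}
There is a complex $X$, which is the union of subcomplexes
$X_0 \subset X_1 \subset \cdots$, with these properties\textup{:}
\begin{enumerate}
\rmitem{a} $X_0$ and all the quotients $X_{j+1} / X_j$ are bounded below
complexes of finitely generated free modules.
\rmitem{b} $N \ot_A X$ is acyclic.
\rmitem{c} There is a class $\xi \in \Ho^0(N' \ot_A X)$ such that, whenever
$f \in A$ and $f \xi = 0$, the morphism $f \cdot 1_{N'}$ factors in $\D(A)$
through an object of $\thk{N}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose resolutions $P \to N$ and $\rho_0 : Y_0 \to N'$ by bounded above
complexes of finitely generated free modules. Fix a sequence $i_0, i_1, \ldots$
in which every integer occurs infinitely often. We construct further complexes
$Y_j$ of the same kind. Given $Y_j$, the module $\Hom_{\D(A)}(Y_j, N[i_j])$ is
finitely generated. Represent $r_j$ generators by chain maps $Y_j \to P[i_j]$,
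and collect them into $\phi_j : Y_j \to P[i_j]^{\oplus r_j}$. Let
$Y_{j+1} := \opn{cone}(\phi_j)[-1]$. The projection $\pi_j : Y_{j+1} \to Y_j$
is surjective with kernel $P[i_j - 1]^{\oplus r_j}$, and $\phi_j \circ \pi_j$
is null-homotopic. Hence $\pi_j$ induces the zero map on
$\Hom_{\D(A)}(-, N[i_j])$.

Let $X_j := \Hom_A(Y_j, A)$, and let $X$ be the direct limit along the duals of
the $\pi_j$. Property (a) is clear. For a bounded complex $Z$ we have
$Z \ot_A X_j \cong \Hom_A(Y_j, Z)$, and so
\[ \Ho^i(Z \ot_A X) \cong \varinjlim_j \, \Hom_{\D(A)}(Y_j, Z[i]) . \]
For $Z = N$ infinitely many transition maps vanish. This proves (b).

Let $\xi$ be the class of $\rho_0$, and let
$\rho_j := \rho_0 \circ \pi_0 \circ \cdots \circ \pi_{j-1} : Y_j \to N'$. By
the octahedral axiom, $\opn{cone}(\rho_j) \in \thk{N}$. If $f \xi = 0$, then
$f \rho_j = 0$ in $\D(A)$ for some $j$. So $f \cdot 1_{N'}$ factors through
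$\opn{cone}(\rho_j)$.
\end{proof}

\begin{rem}
This is the familiar telescope construction of a finite localization
\cite{Mi}, carried out in the homotopy category of projective modules, with the
compact objects found by J{\o}rgensen \cite{Jo} as cells. The complex $X$ is
usually not K-flat, so (b) says nothing about $N \Lot_A X$. The next lemma
repairs this, at the cost of finitely many generators in each degree.
\end{rem}

We write $X^{(\N)}$ for the direct sum of countably many copies of $X$.

\begin{lem} \label{lem:diag}
Let $X = \bigcup_j X_j$ have property \textup{(a)} of Lemma
\textup{\ref{lem:X}}. There is an exact sequence of complexes
\[ 0 \to T \to X^{(\N)} \to F \to 0 , \]
split in each degree, in which every $T^i$ is a finitely generated free module
and $F$ is K-flat.
\end{lem}

\begin{proof}
Put $X_j := 0$ for $j < 0$. For $n \in \N$ define $T_n \subset X$ by
\[ T_n^i := X^i_{i - n} . \]
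This is a subcomplex, because the differential maps $X^i_{i-n}$ into
$X^{i+1}_{i-n} \subset X^{i+1}_{i+1-n}$. The quotient $F_n := X / T_n$ consists
of free modules. The image of $X_j$ in $F_n$ is $X^i_j / X^i_{i-n}$ in degrees
$i < j + n$, and it is zero in degrees $i \geq j + n$. So this image is a
bounded complex of free modules. Being the increasing union of these images,
$F_n$ is K-flat.

Take $T := \bigoplus_n T_n$ and $F := \bigoplus_n F_n$. Since $T_n^i = 0$ for
$n > i$, each $T^i$ is finitely generated.
\end{proof}

For a bounded complex $Z$ of finitely generated modules, the terms of
$Z \ot_A T$ are finitely generated. Thus we get a distinguished triangle
\begin{equation} \label{eqn:tri}
Z \ot_A T \to (Z \ot_A X)^{(\N)} \to Z \Lot_A F \to Z \ot_A T[1] ,
\quad \text{with } Z \ot_A T \in \Df(A) .
\end{equation}

\begin{thm} \label{thm:thick}
Under Setup \textup{\ref{set:2}} the following are equivalent\textup{:}
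\begin{enumerate}
\rmitem{i} $N' \in \thk{N}$.
\rmitem{ii} Every $M \in \D(A)$ with $N \Lot_A M \in \Df(A)$ satisfies
$N' \Lot_A M \in \Df(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): For fixed $M$, the complexes $Z$ with
$Z \Lot_A M \in \Df(A)$ form a thick subcategory.

\medskip \noindent
(ii) $\Rightarrow$ (i): Take $X$ and $F$ from Lemmas \ref{lem:X} and
\ref{lem:diag}. Since $N \ot_A X$ is acyclic, (\ref{eqn:tri}) gives
$N \Lot_A F \in \Df(A)$. By (ii) we have $N' \Lot_A F \in \Df(A)$, and then
(\ref{eqn:tri}) shows that $\Ho^0(N' \ot_A X)^{(\N)}$ is finitely generated.
This forces $\Ho^0(N' \ot_A X) = 0$, so $\xi = 0$. By property (c) with
$f = 1$, the complex $N'$ is a direct summand of an object of $\thk{N}$.
\end{proof}

Recall from \cite{DGI} that $N \in \Dfb$ is {\em proxy small} if $\thk{N}$
contains a perfect complex with the same support as $N$. When
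$\Supp(N) = \opn{V}(\a)$, by (F2) this means that $K \in \thk{N}$.

\begin{cor} \label{cor:tor}
Assume Setup \textup{\ref{set:1}}, and let $N \in \Dfb$ have support
$\opn{V}(\a)$. Then $N$ is proxy small if and only if every $M \in \Dtor$ with
$N \Lot_A M \in \Df(A)$ is cohomologically cofinite.
\end{cor}

\begin{proof}
Take $N' := K$ in Theorem \ref{thm:thick}. By (F1), replacing $M$ with $\RG(M)$
changes neither $N \Lot_A M$ nor $K \ot_A M$. So it suffices to test condition
(ii) on $\Dtor$, where Corollary \ref{cor:kos} applies.
\end{proof}

\section{The Ext Criterion} \label{sec:ext}

\begin{setup} \label{set:3}
In addition to Setup \ref{set:1}, $N$ is a bounded complex of finitely
generated modules with $\Supp(N) = \opn{V}(\a)$.
\end{setup}

For $C \in \D(A)$ let $\supp(C)$ be the set of primes $\p$ with
$\kappa(\p) \Lot_A C \neq 0$, and let $\cosupp(C)$ be the set of primes $\p$
with $\RHom_A(\kappa(\p), C) \neq 0$. If $C \in \Dfb$ then
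$\supp(C) = \Supp(C)$. The facts below hold for all $C, C' \in \D(A)$. See
\cite{BIK} and \cite[Propositions 3.6, 3.12, 4.7 and 4.10]{SW}.

\begin{enumerate}
\rmitem{F3} $\p \in \supp(C)$ if and only if $(K(\p) \ot_A C)_\p \neq 0$ in
$\D(A)$. Also $\supp(C \Lot_A C') = \supp(C) \cap \supp(C')$.
\rmitem{F4} $\cosupp(\RHom_A(C, C')) = \supp(C) \cap \cosupp(C')$. Also
$C = 0$ if and only if $\cosupp(C) = \emptyset$.
\end{enumerate}

Since $\RHom_A(A[a^{-1}], A) = 0$ for $a \in \a$, (F4) gives
$\cosupp(A) \subset \opn{V}(\a)$. Every maximal ideal lies in $\cosupp(A)$,
because local rings have finite depth. By (F2), the complex $N$ is virtually
small at $\p$ if and only if $K(\p)_\p \in \thk{N_\p}$.

\begin{lem} \label{lem:loc}
Let $\p \in \opn{V}(\a)$, and let $X$ be the complex of Lemma
\textup{\ref{lem:X}} for $N' := K(\p)$.
\begin{enumerate}
\item If $N$ is virtually small at $\q \in \opn{V}(\a)$, then
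$\q \notin \supp(X)$.
\item If $\p \notin \supp(X)$, then for some $f \notin \p$ the morphism
$f \cdot 1_{K(\p)}$ factors through an object of $\thk{N}$. In particular $N$
is virtually small at $\p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The complex $N_\q \ot_{A_\q} X_\q$ is acyclic, and
$K(\q)_\q \in \thk{N_\q}$. By (\ref{eqn:kill}) over the ring $A_\q$, the
complex $(K(\q) \ot_A X)_\q$ is acyclic. Now use (F3).

\noindent
(2) By (F3) the class $\xi$ vanishes after localization at $\p$. So $f \xi = 0$
for some $f \notin \p$, and property (c) gives the factorization. Localizing it
at $\p$ shows that $K(\p)_\p$ is a direct summand of an object of $\thk{N_\p}$.
\end{proof}

\begin{lem} \label{lem:gen}
Let $X$ be a complex of countably generated modules, and $\p \in \supp(X)$.
There is a countable multiplicatively closed set $S \subset A \setminus \p$
such that $\supp(X)$ contains every prime $\q \supset \p$ disjoint from $S$.
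\end{lem}

\begin{proof}
Submodules of countably generated $A$-modules are countably generated. So the
usual construction, by adjoining generators in countably many steps, gives a
semi-free resolution $G \to X$ with a countable basis. Put $D := A / \p$. For
some $i$ we have $\Ho^i(\kappa(\p) \ot_A G) \neq 0$. Clearing denominators, we
find a cocycle $z \in D \ot_A G^i$ whose class there is nonzero. Choose a
$\kappa(\p)$-linear form $\lambda$ on $\kappa(\p) \ot_A G^i$ that vanishes on
coboundaries and satisfies $\lambda(z) = 1$.

The values of $\lambda$ on the basis of $G^i$ lie in $S^{-1} D$ for some
countable multiplicatively closed $S \subset A \setminus \p$. Then $z$ and
$\lambda$ exhibit $S^{-1} D[-i]$ as a direct summand of the complex
$S^{-1} D \ot_A G$. For $\q$ as in the statement, $\kappa(\q)$ is an
$S^{-1} D$-algebra. Hence $\kappa(\q)[-i]$ is a direct summand of
$\kappa(\q) \ot_A G$.
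\end{proof}

\begin{lem} \label{lem:jac}
Let $D$ be a noetherian domain, and $S \subset D \setminus \{ 0 \}$ a countable
multiplicatively closed set. If $D$ is $S$-complete, then some element of $S$
lies in the Jacobson radical of $D$.
\end{lem}

\begin{proof}
Let $s_n$ and $t_n$ be as in Section \ref{sec:nak}. The tower of ideals
$t_n D$ is isomorphic to the tower (\ref{eqn:tower}) for $D$, so its $\lim$ and
$\lim^1$ vanish. Therefore $D \cong \varprojlim D / t_n D$. In particular $t_n$
is not a unit for large $n$.

Suppose that no $t_n$ lies in the Jacobson radical. Then there are elements
$e_n \in t_n D$ such that $1 - e_n$ is not a unit. The products
$u_n := \prod_{l \geq n} (1 - e_l)$ converge in $\varprojlim D / t_l D$. They
satisfy $u_n = (1 - e_n) u_{n+1}$ and $u_n \equiv 1 \bmod t_n D$. For large $n$
we thus have $u_n \neq 0$, and so $u_n D \subsetneq u_{n+1} D$, since $D$ is a
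domain. This contradicts the ascending chain condition.
\end{proof}

We can now prove the main theorem.

\begin{thm} \label{thm:main}
Under Setup \textup{\ref{set:3}}, consider the conditions\textup{:}
\begin{enumerate}
\rmitem{i} $N$ is virtually small at every prime in $\cosupp(A)$.
\rmitem{ii} $N$ detects $\a$-adic cofiniteness.
\end{enumerate}
Then \textup{(i)} implies \textup{(ii)}. If $A$ has a dualizing complex, then
\textup{(ii)} implies \textup{(i)}.
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): Let $M \in \Dtor$ satisfy $\RHom_A(N, M) \in \Df(A)$.
The complexes $Z$ with $\RHom_A(Z, M) \in \Df(A)$ form a thick subcategory
$\mathsf{T}$, which contains $N$. By Corollary \ref{cor:kos} we must show that
$K \in \mathsf{T}$. Suppose this is false.

\medskip \noindent
Step 1. Let $\p$ be maximal among the ideals $\b \supset \a$ with
$K(\b) \notin \mathsf{T}$. It is a proper ideal, and we claim it is prime.
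Indeed, if $f g \in \p$ with $f, g \notin \p$, then by (F2)
\[ K(\p) \in \thk{K(\p + (f)) \oplus K(\p + (g))} \subset \mathsf{T} , \]
which is impossible. Put $D := A / \p$ and $C := \RHom_A(K(\p), M)$. Choose $i$
such that the $D$-module $U := \Ho^i(C)$ is not finitely generated. For
$f \notin \p$ we have $K(f) \ot_A K(\p) \in \mathsf{T}$ by maximality, so
$K(f) \ot_A C \in \Df(A)$. By (\ref{eqn:inj}),
\begin{equation} \label{eqn:fg}
U / f U \text{ is finitely generated for every } f \in A \setminus \p .
\end{equation}

\medskip \noindent
Step 2. Let $X$ be as in Lemma \ref{lem:loc}. Suppose $\p \notin \supp(X)$.
Then for some $f \notin \p$ and $Z \in \thk{N} \subset \mathsf{T}$,
multiplication by $f$ on $U$ factors through the finitely generated module
$\Ext^i_A(Z, M)$. So $f U$ is finitely generated, and by (\ref{eqn:fg}) so is
$U$. This contradiction shows that $\p \in \supp(X)$.

\medskip \noindent
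Step 3. Take $S$ from Lemma \ref{lem:gen}, and let $W := S^{-1} A \ot_A K(\p)$.
The set $\supp(W)$ consists of the primes containing $\p$ and disjoint from
$S$, so it lies in $\supp(X)$. By Lemma \ref{lem:loc}(1), $N$ is virtually
small at none of these primes. Condition (i) now gives
$\supp(W) \cap \cosupp(A) = \emptyset$, so $\RHom_A(W, A) = 0$ by (F4). This
says that $\Hom_A(K(\p), A)$ is $S$-complete. Its top cohomology module is $D$.
By Lemma \ref{lem:S}, all finitely generated $D$-modules are $S$-complete.

\medskip \noindent
Step 4. The cohomology modules of
\[ \RHom_A(N, C) \cong \RHom_A(K(\p), \RHom_A(N, M)) \]
are finitely generated $D$-modules, so this complex is $S$-complete.
Equivalently, $\RHom_A(N, C') = 0$, where
\[ C' := \RHom_A(S^{-1} A, C) \cong \RHom_A(W, M) . \]
By (F4) we have $\cosupp(C') \subset \opn{V}(\p) \subset \supp(N)$. Hence
$\cosupp(C') = \cosupp(\RHom_A(N, C')) = \emptyset$, and $C' = 0$. Thus $C$ is
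$S$-complete, and so is $U$.

By Step 3 and Lemma \ref{lem:jac}, the image of $S$ in $D$ meets the Jacobson
radical. In view of (\ref{eqn:fg}), Lemma \ref{lem:S}(3) over the ring $D$
shows that $U$ is finitely generated. This is the final contradiction.

\medskip \noindent
(ii) $\Rightarrow$ (i): Let $R$ be a dualizing complex. Since $R$ is in $\Dfb$
and has finite injective dimension, the functor $(-)^* := \RHom_A(-, R)$
preserves $\Df(A)$. From $A \cong \RHom_A(R, R)$ and (F4) we get
$\cosupp(A) \subset \cosupp(R)$.

Let $\p \in \cosupp(A)$. Take $X$ as in Lemma \ref{lem:loc}, take $F$ from
Lemma \ref{lem:diag}, and define
\[ M := \RG(F^*) \in \Dtor . \]
By (F1) and adjunction, $\RHom_A(Z, M) \cong (Z \Lot_A F)^*$ for all
$Z \in \Dtor$. The triangle (\ref{eqn:tri}) gives $N \Lot_A F \in \Df(A)$, so
$\RHom_A(N, M) \in \Df(A)$. By (ii) the complex $M$ is cohomologically
cofinite, and Corollary \ref{cor:kos} yields $(K(\p) \Lot_A F)^* \in \Df(A)$.

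Now apply $(-)^*$ to the triangle (\ref{eqn:tri}) for $Z := K(\p)$. We find
that the product of countably many copies of $(K(\p) \ot_A X)^*$ lies in
$\Df(A)$. An infinite product of nonzero modules is not noetherian, so
$(K(\p) \ot_A X)^* = 0$. By (F3) and (F4) this means that
\[ \opn{V}(\p) \cap \supp(X) \cap \cosupp(R) = \emptyset . \]
Hence $\p \notin \supp(X)$, and $N$ is virtually small at $\p$ by Lemma
\ref{lem:loc}(2).
\end{proof}

\begin{cor} \label{cor:cases}
Under Setup \textup{\ref{set:3}}, the complex $N$ detects $\a$-adic
cofiniteness in each of these cases\textup{:}
\begin{enumerate}
\item $N$ is proxy small, for instance perfect.
\item All the local rings of $A$ are complete intersections.
\item $N = A / \a^n$ with $n \geq n_0$, where $n_0$ depends only on $(A, \a)$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), $N$ is virtually small at every prime of its support. The same is
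true in case (2), by the theorem of \cite{DGI} and \cite[Theorem 5.2]{Pol} that
every nonzero object of $\Dfb$ over a local complete intersection is virtually
small.

For (3), the complex $E := \Hom_A(K, K)$ is bounded and cohomologically
torsion. Therefore
\[ \varinjlim_n \, \Hom_{\D(A)}(A / \a^n, E) \cong \Ho^0(\RG(E))
\cong \Ho^0(E) . \]
So the morphism $A \to E$ given by $1_K$ factors through $A / \a^n$ for all
large $n$. By adjunction $1_K$ factors through $K \ot_A A / \a^n$, which lies
in $\thk{A / \a^n}$. Thus $A / \a^n$ is proxy small.
\end{proof}

The first of the following examples can be checked by hand. The second shows
that the Ext criterion and the Tor criterion, which agree for bounded complexes
\cite[Theorem 1.3]{SW}, have different ranges of validity. In both of them $\a$
is nilpotent, so the cohomologically cofinite complexes are just the objects of
$\Df(A)$.

\begin{exa} \label{exa:small}
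Let $\K$ be a field, $A := \K[x, y] / (x, y)^2$ and $\a := (y)$. For $n \geq 1$
let
\[ P_n := \bigl( A \xrightarrow{x} A \xrightarrow{x} \cdots \xrightarrow{x} A
\bigr) , \]
placed in degrees $-n, \ldots, n$. Then $\Ho^0(P_n) \cong \K$. On the other
hand $A_0 = \K[x] / (x^2)$, so the cohomology of $A_0 \ot_A P_n$ is $\K$ in
degrees $\pm n$ and zero elsewhere. Put $M := \Hom_\K(\bigoplus_n P_n, \K)$. By
adjunction each $\Ext^i_A(A_0, M)$ has dimension at most $1$, while $\Ho^0(M)$
is infinite dimensional. So (Ext) does not imply (Cof). Since $A_0$ is not free
over the artinian local ring $A$, it is not perfect, and (Cof) does not imply
(Ext) either.
\end{exa}

\begin{exa} \label{exa:dvr}
Let $D$ be a discrete valuation ring with uniformizer $t$, and put
$A := D[x, y] / (x, y)^2$ and $\a := (t y)$. The ring $A$ has a dualizing
complex, and its primes are $\p := (x, y)$ and $\m := (t, x, y)$. Localizing at
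$\p$ gives the situation of Example \ref{exa:small}. So by Theorem
\ref{thm:main}, applied to $A_\p$, the module $A_0$ is not virtually small at
$\p$.

The complex $K(t) \ot_A A_0$ has cohomology $A / (t)$ in degree $0$ and
$A / \m$ in degree $-1$. Since $A / (t)$ has projective dimension $1$, we have
$\Ext^2_A(A / (t), A / \m) = 0$, and the complex is the direct sum of its
shifted cohomology modules. Thus $A / (t) \in \thk{A_0}$, and $A_0$ is
virtually small at $\m$.

Because $A_\p = A[t^{-1}]$, (F4) shows that $\p \in \cosupp(A)$ if and only if
\[ \RHom_A(A[t^{-1}], A) \cong \RHom_D(D[t^{-1}], D)^{\oplus 3} \]
is nonzero, that is, if and only if $D$ is not complete. Consequently (Ext)
implies (Cof) when $D = \K[[t]]$, and it does not when $D = \K[t]_{(t)}$. In
neither case is $A_0$ proxy small. So by Corollary \ref{cor:tor}, finiteness of
the modules $\opn{Tor}^A_i(A_0, M)$ fails to imply (Cof) in both cases.
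\end{exa}

\section{Complete Intersections} \label{sec:ci}

All rings in this section are commutative noetherian local. A complex is called
virtually small if it is so at the maximal ideal. We start with two lemmas.

\begin{lem} \label{lem:curve}
Let $(B, \n)$ be a complete local ring, and $J \subset \n$ an ideal containing
a nonzerodivisor. Then there are a nonzerodivisor $g \in J$ and a finitely
generated $B$-module $V$, such that $g$ is $V$-regular, $J V = g V$, and
$V / g V$ is nonzero of finite length.
\end{lem}

\begin{proof}
Extend a nonzerodivisor $h \in J$ to a system of parameters
$h, x_2, \ldots, x_d$. Choose a prime $\q \supset (x_2, \ldots, x_d)$ with
$\dim B / \q = 1$. Then $h \notin \q$. Let $V$ be the normalization of the
complete local domain $B / \q$. It is local and finite over $B$
\cite[Theorem 4.3.4]{HS}, so it is a discrete valuation ring; let $v$ be its
valuation. The ideal $J V$ is nonzero and proper. Let $e$ be the least value of
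$v$ on the image of $J$.

The ideal $J' := \{ b \in J \mid v(b) > e \}$ does not contain $J$, and neither
does any associated prime of $B$. Prime avoidance, which allows one ideal that
is not prime, gives $g \in J$ lying in none of these ideals. So $g$ is a
nonzerodivisor and $g V = J V$. The remaining assertions are clear.
\end{proof}

\begin{lem} \label{lem:op}
Let $(B, \n)$ be a local ring with residue field $k$, let $V$ be a finitely
generated $B$-module, and let $g \in \n$ be regular on both $B$ and $V$. Put
$B' := B / (g)$, and let $Z$ be an object of $\thk{V / g V} \subset \D(B')$. If
$k \Lot_B Z$ has bounded cohomology, then so does $k \Lot_{B'} Z$.
\end{lem}

\begin{proof}
The complex $B' \Lot_B k$ has cohomology $k$ in degrees $-1$ and $0$. So the
counit $\epsilon$ of the adjunction fits into a distinguished triangle
\[ k[1] \to B' \Lot_B k \xrightarrow{\epsilon} k \xrightarrow{\chi} k[2] \]
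in $\D(B')$. For $Y \in \D(B')$ the morphism $\chi$ induces an endomorphism
$\chi_Y$ of degree $2$ of the graded vector space $\Ho(k \Lot_{B'} Y)$, which
is natural in $Y$. The objects $Y$ such that some power of $\chi_Y$ is zero
form a thick subcategory, by the long exact cohomology sequence.

After restriction to $\D(B)$ the morphism $\epsilon$ is split by the unit, so
$\chi$ becomes zero there. Since $V / g V \cong B' \Lot_B V$, the functor
$- \Lot_{B'} V / g V$ is isomorphic to restriction followed by $- \Lot_B V$.
Hence $\chi_{V / g V} = 0$, and therefore $\chi_Z^n = 0$ for some $n$.

Tensoring the triangle with $Z$ gives exact sequences
\[ \Ho^i(k \Lot_B Z) \to \Ho^i(k \Lot_{B'} Z) \xrightarrow{\chi_Z}
\Ho^{i+2}(k \Lot_{B'} Z) . \]
By hypothesis $\chi_Z$ is injective in all sufficiently negative degrees, and
then so is $\chi_Z^n = 0$. Thus $\Ho^i(k \Lot_{B'} Z) = 0$ for $i \ll 0$. The
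vanishing for $i \gg 0$ is automatic.
\end{proof}

\begin{thm} \label{thm:ci}
A noetherian local ring $(A, \m)$ is a complete intersection if and only if
every nonzero $A$-module of finite length is virtually small.
\end{thm}

\begin{proof}
The ``only if'' part is contained in \cite[Theorem 5.2]{Pol}. For the converse,
assume that $K(\m) \in \thk{N}$ for every nonzero module $N$ of finite length.
The finite length modules over $A$ and over $\widehat{A}$ are the same, and
they are unchanged by $\widehat{A} \ot_A -$. So the assumption passes to
$\widehat{A}$, and we may suppose $A = Q / I$ with $Q$ a complete regular local
ring. Let $k$ be the residue field.

Consider the $Q$-regular sequences $g_1, \ldots, g_c$ in $I$ such that $A$ has
finite projective dimension over $B := Q / (g_1, \ldots, g_c)$. The empty
sequence is one of them. Choose one with $c$ maximal, and let $J := I B$. It is
enough to prove that $J = 0$.

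Suppose $J \neq 0$. A nonzero ideal with a finite free resolution contains a
nonzerodivisor \cite[Corollary 1.4.7]{BH}. So Lemma \ref{lem:curve} provides
$g \in J$ and $V$. As $J V = g V$, the module $N := V / g V$ is a nonzero
$A$-module of finite length, and so $K(\m) \in \thk{N}$ in $\D(A)$. Restricting
scalars along $B' := B / (g) \to A$, the same holds in $\D(B')$. The complex
$k \Lot_B K(\m)$ has bounded cohomology, since $A$ has finite projective
dimension over $B$. By Lemma \ref{lem:op}, the complex $k \Lot_{B'} K(\m)$ also
has bounded cohomology.

Write $K(\m) = K' \ot_{B'} A$, where $K'$ is the Koszul complex over $B'$ on
lifts of the generators of $\m$. The differential of $k \ot_{B'} K'$ is zero,
so $k \Lot_{B'} A$ is a direct summand of $k \Lot_{B'} K(\m)$. Hence $A$ has
finite projective dimension over $B'$. Lifting $g$ to an element
$g_{c+1} \in I$ contradicts the maximality of $c$.
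\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:C}}]
The ring $A$ is complete with respect to each of its proper ideals, so
(i) $\Rightarrow$ (ii) is Corollary \ref{cor:cases}(2). The implication
(ii) $\Rightarrow$ (iii) is trivial. Assume (iii). The ring $A$ has a dualizing
complex, and $\m \in \cosupp(A)$. By Theorem \ref{thm:main} every nonzero module
of finite length is virtually small, and Theorem \ref{thm:ci} gives (i).
\end{proof}

\begin{rem}
The morphism $\chi$ is the cohomology operator of Gulliksen \cite{Gu}. Using
such operators to obstruct virtual smallness is the method of \cite{Pol}; see
also \cite{BILP}. The idea of cutting out a test module on a discrete valuation
ring comes from \cite{BGP}. There the valuation ring is a quotient of $Q$,
which only handles relations of minimal order. What we add is the use of
normalizations of arbitrary curves, together with the induction through the
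rings $B$.

For modules of finite length, being virtually small is the same as being proxy
small. So Theorem \ref{thm:ci} answers the main question of \cite{BGP}. As
explained there, it also answers a question of Gheibi, Jorgensen and Takahashi
\cite{GJT}: if all finitely generated modules over a local ring have finite
quasi-projective dimension, then the ring is a complete intersection. Partial
answers to that question are in \cite{BGP} and \cite{CHY}. Our modules
$V / g V$ need not be cyclic, and we do not know whether the quotient rings of
$A$ suffice in Theorems \ref{thm:ci} and \ref{thm:C}.
\end{rem}

\end{document}
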